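# Limit sets of almost periodic scalar parabolic equations: sharp embedding theorems and a counterexample

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $u_t=u_{xx}+f(t,u,u_x)$ with $f$ almost periodic in $t$. On the circle, every $\omega$-limit set embeds in a forced flow on $\mathbb R^3$, and the dimension three is optimal. An $\omega$-limit set containing no constant function embeds in a circle extension of a forced scalar flow. On an interval, we settle the question whether every minimal set is conjugate to an almost periodically forced flow on $\mathbb R$. The answer is yes for Neumann conditions, and for Dirichlet conditions when $f(t,0,0)\equiv0$. For general Dirichlet problems it is no: minimal sets can have fibres of arbitrarily large dimension.

## 1. Introduction

Consider
$$u_t=u_{xx}+f(t,u,u_x) \tag{1}$$
on $S^1=\mathbb R/2\pi\mathbb Z$, or on $[0,\pi]$ with Neumann or Dirichlet conditions. As in [SWZ], $f$ is $C^1$, and $f$ and its first derivatives are uniformly almost periodic in $t$. Let $H$ be the hull of $f$, with translation flow $g\cdot t$. The equations with nonlinearities $g\in H$ generate a skew-product semiflow on $X\times H$, where $X\subset C^1$ is a fractional power space.

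Bounded solutions are precompact in $C^2$ for large times. Each point $(u,g)$ of an $\omega$-limit set lies on a unique entire solution, written $u(t)$. Every minimal set is an $\omega$-limit set. A compact invariant set *embeds in* $Z\times H$ if it has a continuous injection into $Z\times H$ preserving the $H$-coordinate. It is then conjugate to a skew-product flow on the image.

We write $\sigma_au=u(\cdot+a)$ and $\Sigma\Omega=\{(\sigma_au,g):(u,g)\in\Omega,\ a\in S^1\}$. The Fourier coefficients of $u$ are $\hat u_n$, its number of zeros is $z(u)$, and $\|\cdot\|$ is the supremum norm.

### Previous results

*The circle.* For autonomous or time-periodic equations, $\omega$-limit sets (of the period map, in the second case) embed in the plane, even if $f$ depends on $x$. This is due to Fiedler and Mallet-Paret [FM] and Tereščák [T]; see also [SF]. The later work [SWZ3, CZZ] treats non-wandering points and Birkhoff centres in these settings.

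For almost periodic $f$, the strongest results I know are those of Shen, Wang and Zhou. Their main theorem [SWZ, Theorem 1.2] concerns a spatially inhomogeneous *minimal* set. For $C^2$-admissible $f$, the part of it lying over a *residual* subset of $H$ embeds in an almost automorphically forced circle flow. The key is the constancy of the zero number on minimal sets [SWZ, Lemma 1.1]. For a general $\omega$-limit set they prove that it contains at most two minimal sets up to translation. Their embedding theorems for $\omega$-limit sets assume a centre bundle of dimension at most two [SWZ2].

*The interval.* Shen and Yi proved that minimal sets are almost 1-covers of $H$ [SY1], and that uniquely ergodic ones embed in $\mathbb R\times H$ [SY2]. Whether every minimal set does so is stated as open in [SWZ]. It is proved there (Theorems 1.5 and 1.6) in three cases:

- Neumann conditions with $f(t,u,-p)=f(t,u,p)$;
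- Dirichlet conditions with $f(t,-u,p)=-f(t,u,p)$;
- Dirichlet conditions with $f(t,0,p)\equiv0$, for minimal sets of nonnegative functions.

### New results

**Theorem A.** *Let $\Omega$ be the $\omega$-limit set of any bounded solution of (1) on $S^1$. There is $N\ge1$ with the following properties.*

1. *Each nonconstant function in $\Omega$ has least period $2\pi/N$ and exactly $2N$ critical points, all nondegenerate.*
2. *Distinct points $(u,g),(v,g)\in\Sigma\Omega$ satisfy $z(u-v)\le2N$. The map $(u,g)\mapsto(\hat u_0,\hat u_N,g)$ embeds $\Sigma\Omega$ in $\mathbb R\times\mathbb C\times H$.*
3. *Suppose $\Omega$ contains no constant function. Then $z(u-v)=2N$ for all such pairs, and $\mathcal K=\{(\max u,g):(u,g)\in\Omega\}\subset\mathbb R\times H$ carries a skew-product flow. There is a continuous $\Theta:\mathcal K\to\mathbb R$ such that $(u,g)\mapsto((\max u,g),\arg\hat u_N)$ conjugates $\Sigma\Omega$ to the flow*
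$$(y,\theta)\cdot t=\Big(y\cdot t,\ \theta+\int_0^t\Theta(y\cdot s)\,ds\Big)\quad\text{on }\mathcal K\times S^1 .$$

Part 1 follows from classical arguments (compare [AF, SF]); the new assertions are parts 2 and 3. If $\Omega$ is an inhomogeneous minimal set, $\mathcal K$ is almost automorphic by [SWZ, Theorem 1.2(2)]. So the whole minimal set embeds in an almost automorphically forced circle flow. Theorem A thus removes the restrictions to minimal sets, to residual sets of fibres, and to $C^2$ nonlinearities.

**Theorem B.** *There are $c\in\mathbb R$ and limit periodic functions $h,k$, with limit periodic derivatives, such that*
$$u_t=u_{xx}+cu_x-u_x^2-u^2+k(t)u+h(t),\qquad x\in S^1, \tag{2}$$
*has a bounded solution whose $\omega$-limit set has a fibre containing a solid torus. In particular, this set does not embed in $\mathbb R^2\times H$.*

**Theorem C.** *Let $M$ be a minimal set of (1) on $[0,\pi]$.*

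1. *For Neumann conditions and every $f$, the map $(u,g)\mapsto(u(0),g)$ embeds $M$ in $\mathbb R\times H$.*
2. *For Dirichlet conditions and $f(t,0,0)\equiv0$, the map $(u,g)\mapsto(u'(0),g)$ does so.*

This contains all three cases listed above. The next theorem shows that neither the condition $f(t,0,0)\equiv0$ nor the independence of $x$ can be dropped.

**Theorem D.** *Let $d\ge1$, and consider either*

- *(D) Dirichlet conditions and $b\equiv1$, or*
- *(N) Neumann conditions and $b(x)=1/(5-4\cos x)$.*

*There are smooth functions $F,\alpha,h$, with $\alpha$ periodic and $h$ and all its derivatives limit periodic, such that*
$$u_t=u_{xx}+\alpha(t)u-F(u)+h(t)b(x),\qquad 0<x<\pi, \tag{3}$$
*has a minimal set $M$ with a fibre containing a topological $d$-ball. The flow on $M$ is not conjugate to a subflow of any almost periodically forced flow on $\mathbb R^{d-1}$.*

Case (D) has the form (1), so it answers the question in [SWZ] negatively. By even reflection, case (N) shows that Theorem A has no analogue, in any fixed dimension, when $f$ depends on $x$.

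Theorems B and D are proved by successive periodic approximation, a method going back to Millionshchikov [M].

## 2. The zero number

Differences of bounded solutions of (1), and the derivative $u_x$, are strong solutions of equations
$$w_t=w_{xx}+c_1(t,x)w_x+c_0(t,x)w,\qquad c_0,c_1\in L^\infty. \tag{4}$$
We say that a $C^1$ function *has simple zeros* if it never vanishes together with its derivative, endpoints included. We use the theorem of Angenent [A], in the form for bounded coefficients [C] (see also [K, §3.2]).

**(Z)** *Let $w\not\equiv0$ solve (4) on an open time interval. Assume periodic, Dirichlet or Neumann conditions, or that $w$ never vanishes at the two endpoints. Then $z(w(t))$ is finite and nonincreasing. If $w(t_0)$ has a multiple zero, then $z(w(t_1))>z(w(t_2))$ for $t_1<t_0<t_2$.*

In particular, $w(t)$ has simple zeros outside a discrete set of times. The next lemma is a rescaled form of a standard consequence.

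**Lemma 1.** *Let $w$ solve (4) on a half-line of times, with periodic, Dirichlet or Neumann conditions. Let $t_k$ tend to the infinite end of the half-line, and let $\rho_k>0$. Suppose $\|w(t)\|\le C\rho_k$ on $[t_k-2,t_k]$ and $w(t_k)/\rho_k\to W\not\equiv0$ in $C^1$. Then $W$ has simple zeros, and $z(W)$ equals the limit $z_\infty$ of $z(w(t))$ at that end.*

*Proof.* By the maximum principle, $w(t_k+\cdot)/\rho_k$ is uniformly bounded on $[-2,2]$. By parabolic $L^q$ estimates, a subsequence converges on $[-1,1]$, weakly in $W^{1,2}_q$ and uniformly together with its $x$-derivative. We may assume that the coefficients converge weak-\*. The limit $\bar w$ then solves an equation (4), and $\bar w(0)=W$.

Whenever $\bar w(t)$ has simple zeros, $C^1$ convergence gives $z(\bar w(t))=z_\infty$. Such times are dense, so $z(\bar w(t))$ is constant on $(-1,1)$. Now apply (Z). ∎

## 3. Proof of Theorem A

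For a function $U$ on $S^1$, put $\ell(U)=z(U')$ if $U$ is nonconstant, and $\ell(U)=0$ otherwise. Recall that if $W$ has simple zeros, the loop $(W,W')$ has winding number $-z(W)/2$ about the origin.

**Lemma 2.** *Let $U,V\in C^2(S^1)$.*

*(a) Suppose $U'$ has simple zeros, $2N$ in number, and each $\sigma_aU-U$ vanishes identically or has simple zeros. Then $U$ has least period $2\pi/N$, and $z(\sigma_aU-U)=2N$ whenever $a$ is not a period.*

*(b) Suppose $U-\sigma_aV$ has simple zeros for every $a$. Then $z(U-V)\le\max(\ell(U),\ell(V))$. If $z(U-V)=0$, the ranges of $U$ and $V$ are disjoint.*

*Proof.* (a) Let $L$ be the least period. By hypothesis $(U,U')$ is injective on $\mathbb R/L\mathbb Z$. A Jordan curve has winding numbers $0$ and $\pm1$ only, so $U$ takes each regular value at most twice per period. If there were two local maxima per period, a regular value just below the lower one would be taken at least four times. Hence $L=2\pi/N$.

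The number $z(\sigma_aU-U)$ is locally constant for $0<a<L$. It equals $2N$ for small $a$, because $(\sigma_aU-U)/a\to U'$ in $C^1$.

(b) The map $\Phi(x,y)=(U(x)-V(y),\,U'(x)-V'(y))$ does not vanish on the torus. Let $x_0,y_0$ be maximum points of $U,V$. Then $U(x_0)\ne V(y_0)$, say $U(x_0)>V(y_0)$.

The winding number of $\Phi$ along the diagonal is the sum of those along $x\mapsto(x,y_0)$ and $y\mapsto(x_0,y)$. On the last loop the first component of $\Phi$ is positive. Therefore $z(U-V)=z(U-\max V)$. Both assertions follow, the first by Rolle's theorem. ∎

The next proposition is the main step. It uses no recurrence.

**Proposition 3.** *Let $u\ne v$ solve the same equation (1) on $(-\infty,T)\times S^1$ and be bounded in $C^1$. If $\ell(u(t))\le n$ and $\ell(v(t))\le n$ for all $t$, then $z(u(t)-v(t))\le n$ for all $t$.*

*Proof.* The function $\rho(t)=\max_{x,y}|u(t,x)-v(t,y)|$ is positive and bounded. Choose $t_k\to-\infty$ such that $\rho_k:=\rho(t_k)$ satisfies $\rho(t)\le2\rho_k$ for $t\le t_k$.

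For $t\le t_k$, the functions $u-\sigma_av$, $u-\sigma_au$ and $v-\sigma_av$ are bounded by $4\rho_k$. They solve equations (4) with coefficients bounded uniformly in $a$. Parabolic estimates give $\|u_x-\sigma_au_x\|\le C\rho_k$ for $t\le t_k$, and averaging over $a$ gives $\|u_x\|\le C\rho_k$. Since $u_x$ also solves (4), $u_x(t_k)/\rho_k$ is bounded in $C^{1,1/2}$. The same holds for $v$. Along a subsequence,
$$\frac{u(t_k,\cdot)-u(t_k,0)}{\rho_k}\to U,\qquad \frac{v(t_k,\cdot)-u(t_k,0)}{\rho_k}\to V\qquad\text{in }C^2,$$
with $\max_{x,y}|U(x)-V(y)|=1$.

By Lemma 1, each of $U'$, $V'$, $U-\sigma_aU$ and $U-\sigma_aV$ vanishes identically or has simple zeros. Moreover $\ell(U),\ell(V)\le n$, and
$$\sup_t z(u(t)-\sigma_av(t))=z(U-\sigma_aV)\quad\text{whenever }U\ne\sigma_aV. \tag{5}$$
If $V$ is not a translate of $U$, Lemma 2(b) and (5) finish the proof.

If $V$ is a translate of $U$, the normalization shows that $U$ is nonconstant. By Lemma 2(a) and (5), for all but finitely many $a\in S^1$ we have $z(u(t)-\sigma_av(t))\le n$ for every $t$. Letting $a\to0$ gives the assertion at each time when $u(t)-v(t)$ has simple zeros. Monotonicity gives it at all times. ∎

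*Proof of Theorem A.* Let $\phi$ be the solution whose $\omega$-limit set is $\Omega$.

**Part 1.** If all functions in $\Omega$ are constant, take $N=1$. Otherwise let $U=\lim\phi(t_k)$ be nonconstant. Apply Lemma 1 with $\rho_k=1$ to $\phi_x$ and to $\sigma_a\phi-\phi$. It shows that $U$ satisfies the hypotheses of Lemma 2(a), with $2N=\lim_{t\to\infty}z(\phi_x(t))$ independent of $U$.

**Part 2.** The set $\Sigma\Omega$ is compact and invariant, so Proposition 3 gives $z(u-v)\le2N$. Thus $w=u-v$ has period $2\pi/N$ and at most two zeros per period.

If $w$ does not change sign, then $\hat w_0\ne0$. Otherwise some function $\pm(\cos N(x-x_0)-c)$ has the same sign as $w$ everywhere, and its integral against $w$ is positive. In both cases $(\hat w_0,\hat w_N)\ne0$. The map is therefore injective.

Applied to $u-\hat u_0$, the same argument shows that $\hat u_N\ne0$ for every nonconstant $u$ in $\Sigma\Omega$.

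**Part 3.** Suppose $z(u-v)<2N$. At a later time $t_1$ the difference has simple zeros. Their number per period is even and less than two, hence zero. Say $u(t_1)<v(t_1)$. By comparison, $u(t)<\sigma_av(t)$ for all $t\ge t_1$ and all small $a$.

Let $(U,g_*),(V,g_*)\in\Sigma\Omega$ be limits of the two orbits along a common sequence of times tending to $+\infty$. Then $U\le\sigma_aV$ for small $a$. If $V$ were a translate of $U$, equality of the means would force $U=\sigma_aV$ for all small $a$, and $V$ would be constant. So $V$ is not a translate of $U$. Lemmas 1 and 2(b) now give
$$\max U<\min V. \tag{6}$$

By part 1 and compactness, there is $\kappa>0$ such that, for all large $t$,
$$\max\phi(t)-\min\phi(t)\ge\kappa,\qquad |\phi_{xx}(t,x)|\ge\kappa\ \text{ wherever }\phi_x(t,x)=0.$$
Both $U$ and $V$ are translates of limit points of $\phi$ over the same $g_*$. By almost periodicity, convergence in $H$ is uniform in time. Hence (6) yields a large $s$ and a $\tau>0$ such that $\max\phi(s)<\min\phi(s+\tau)$ and
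$$|f(t+\tau,r,0)-f(t,r,0)|<\kappa\qquad(t\in\mathbb R,\ |r|\le\sup|\phi|).$$

Suppose there is a first time $t>s$ with $\max\phi(t)=\min\phi(t+\tau)$, the extrema being attained at $x$ and $y$. Equation (1) gives the contradiction
$$0\ge\phi_t(t+\tau,y)-\phi_t(t,x)\ge2\kappa-\kappa .$$
Thus $\min\phi(t+\tau)>\max\phi(t)\ge\min\phi(t)+\kappa$ for all $t\ge s$. This contradicts boundedness.

Hence $z(u-v)=2N$ for all distinct points in a common fibre, and by (Z) these zeros are simple. If $\max u=\max v$, some $u-\sigma_av$ has a multiple zero, so $u=\sigma_av$. Therefore $\mathcal K$ is the quotient of $\Sigma\Omega$ by translations, and it inherits the flow.

Translation by $a$ adds $Na$ to $\arg\hat u_N$, and $u$ has period $2\pi/N$. So the stated map is a continuous bijection onto $\mathcal K\times S^1$, hence a homeomorphism. Finally,
$$\frac{d}{dt}\Big|_{t=0}\arg\hat u_N(t)=\operatorname{Im}\frac{\widehat{g(0,u,u_x)}_N}{\hat u_N}.$$
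The right side is continuous and translation invariant, so it defines $\Theta$ on $\mathcal K$. ∎

## 4. Proof of Theorem B

We use an invariant subspace of the kind found by Galaktionov [G]. The function $m(t)+\beta(t)\cos(x+ct)$ solves (2) exactly when
$$\dot m=h+km-m^2-\beta^2,\qquad \dot\beta=(k-1-2m)\beta. \tag{7}$$
Put $\zeta=\log\beta$. Every smooth path in $\{\beta>0\}$ solves (7) with the coefficients
$$k=\dot\zeta+1+2m,\qquad h=\dot m+m^2+e^{2\zeta}-km. \tag{8}$$
We identify solutions on the invariant axis $\beta=0$ with their first components.

Let $Q=(-2,2)\times(-1,1)$. Fix a small closed disc $D\subset\{\beta>0\}$ close to the origin, and a point $(m_*,\beta_*)\in D$. Write $U$ for the forward solution of (7) with $U(0)=(m_*,\beta_*)$.

A *stage* is a smooth $T$-periodic pair $(h,k)$ with a marked time $\sigma$, such that:

- (a) system (7) has $T$-periodic solutions $R<A$ on the axis, a hyperbolic source and a hyperbolic sink respectively;
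- (b) every solution lying in $D$ at time $\sigma$ is asymptotic to $R$ backwards and to $A$ forwards;
- (c) $U$ is asymptotic to $A$, and $m_*+\beta_*<A(0)$;
- (d) all these solutions stay in $Q$.

Its *gap* is $\delta=\min(A-R)$. The pair $(h,k)=(1,0)$ is a stage with $T=1$, $\sigma=0$, $R=-1$ and $A=1$. Indeed, the eigenvalues are $2,1$ at $R$ and $-2,-3$ at $A$, and the orbit through the origin joins $R$ to $A$.

**Lemma 4.** *Given a stage, $p\in D$ and $t_*,\delta'>0$, there is a stage $(h',k',T',\sigma')$ with gap less than $\delta'$ such that:*

- *$T'\in T\mathbb N$, $\sigma'\in\sigma+T\mathbb Z$, and $(h',k')=(h,k)$ on $[0,t_*]$;*
- *$\|(h',k')-(h,k)\|_{C^1}\le C\delta$, where $C$ depends only on a bound for $\|h\|+\|k\|$;*
- *the new solution $U$ equals $p$ at some time $t>t_*$ in $\sigma+T\mathbb Z$.*

*Proof. Step 1: steering $U$ to $p$.* In the coordinates $(m,\zeta)$, let $(m^-,\zeta^-)$ be $U$, and let $(m^+,\zeta^+)$ be the solution equal to $p$ at time $\sigma$. Put $E=A-R$, choose $s$ with $E(s)=\delta$, and let $s_j=s+jT$.

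We have $\zeta^-(s_j)\to-\infty$. Also $\zeta^+(s-iT)\to-\infty$ as $i\to\infty$, with bounded increments. So we can choose $i_j\to\infty$ such that, along a subsequence,
$$\Lambda_j=\zeta^+(s-i_jT)-\zeta^-(s_j)$$
has a finite limit $\Lambda$. Set $(m_j^+,\zeta_j^+)(t)=(m^+,\zeta^+)(t-(j+i_j)T)$.

Fix $J\ge1$ with $|\Lambda|/J\le\delta$. Let $\chi$ be a fixed smooth monotone function equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Put $\chi_j(t)=\chi(t-s_j)$ and $\psi_j(t)=\chi(1+(t-s_j)/J)$, and define
$$m_j=(1-\chi_j)m^-+\chi_jm_j^+,\qquad \zeta_j=(1-\chi_j)(\zeta^-+\Lambda_j\psi_j)+\chi_j\zeta_j^+ .$$
Define $(h_j,k_j)$ by (8). These coefficients equal $(h,k)$ outside $I_j=[s_j-J,s_j+1]$. For large $j$, this interval lies after $t_*$, and the path reaches $p$ at the later time $\sigma+(j+i_j)T$.

Translate $I_j$ back to $I_0$ and let $j\to\infty$. With all derivatives, $m_j\to m_\infty=A-\chi_0E$ and $e^{\zeta_j}\to0$. Substitution in (8) shows that the coefficients converge, with all derivatives, to
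$$k_\infty=k+\Lambda\dot\psi_0+2\dot\chi_0\int_s^tE,$$
$$h_\infty=h-\dot\chi_0E-\chi_0(1-\chi_0)E^2-(k_\infty-k)m_\infty .$$
Since $\dot E=(k-A-R)E$, the $C^1$ norm of $E$ on $[s,s+1]$ is $O(\delta)$. Hence $\|(h_j,k_j)-(h,k)\|_{C^1}\le C\delta$ for large $j$.

*Step 2: solutions on the axis.* For the coefficients $(h_j,k_j)$, let $\tilde A$ be the solution equal to $A$ before $I_j$. Let $\tilde R$ be the solution equal to $R$ after $I_j$.

The function $m_\infty$ solves the limiting equation on the axis, and passes from $A$ to $R$. By continuous dependence, $\tilde A$ and $\tilde R$ exist on $I_j$ and are within $o(1)$ of the translate of $m_\infty$. Fix $j$ so large that on $I_j$ they differ by less than $\min(\delta,\delta')$, and that they and the path $(m_j,e^{\zeta_j})$ stay in $Q$ there.

At the right end of $I_j$,
$$R<m_j+e^{\zeta_j}<\tilde A.$$
The second inequality follows from (c) and the comparison principle for (2). If the first failed, comparison would keep the path below $R$ forever, contradicting (b). Thus $\tilde R<\tilde A$.

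It follows that $\tilde A\in(R,A)$ at the right end of $I_j$, and $\tilde R\in(R,A)$ at the left end. On the axis, (7) is a Riccati equation. Its period map is a Möbius map whose only fixed points correspond to $R$ and $A$. So $\tilde A$ is forward asymptotic to $A$, and $\tilde R$ is backward asymptotic to $R$.

*Step 3: periodization.* Let $(h',k')$ equal $(h_j,k_j)$ on $[\sigma-KT,\sigma+KT]$, extended with period $T'=2KT$. Put $\sigma'=\sigma+KT$. If $P$ is the old period map at time $\sigma$, the new one is
$$P'=P^{K-K_0}\circ G\circ P^{K-K_0},$$
where $G$ is the evolution over a fixed interval $[\sigma-K_0T,\sigma+K_0T]\supset I_j$.

By Step 2, $G$ maps a neighbourhood of the sink of $P$ into its basin. Likewise $G^{-1}$ maps a neighbourhood of the source into its backward basin. As $K\to\infty$, $P'$ therefore converges in $C^1_{\rm loc}$, on the basin of the sink, to the constant map whose value is the sink. The same holds for $P'^{-1}$ and the source.

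For large $K$ this gives a sink $A'$ and a source $R'$ on the axis, uniformly close to $\tilde A$ and $\tilde R$ over the period. This proves (a) and the bound on the gap. Solutions starting in $D$ follow old solutions until the first perturbation. By then they are uniformly close to $A'$ (to $R'$ in backward time), and afterwards they stay close and converge. The new $U$ follows $(m_j,e^{\zeta_j})$ until time $\sigma'$, when it is close to the sink. Finally $A'(0)\to A(0)$ as $K\to\infty$. Thus (b)–(d) hold for large $K$. ∎

Choose $p_n\in D$ so that each point of a countable dense subset of $D$ occurs infinitely often. Apply Lemma 4 repeatedly, with target $p_n$ at stage $n$. Call the visiting time $t_n$, and take $t_*>\max(n,t_{n-1})$.

The bound on the new coefficients does not depend on $\delta'$. So each gap can be chosen small enough that the next change has $C^1$ norm at most $2^{-n}$. The coefficients then converge in $C^1$, uniformly on $\mathbb R$. For the limit coefficients, $U$ stays in $Q$ and $U(t_n)=p_n$.

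We have $t_{n'}-t_n\in T_n\mathbb Z$ for $n'\ge n$, so $f\cdot t_n$ converges to some $g\in H$. Since $t_n\to\infty$, Baire's theorem gives a $c$ for which $(p_n,\,ct_n\bmod2\pi)$ accumulates at every point of $D\times S^1$. The fibre over $g$ of the $\omega$-limit set therefore contains the solid torus
$$\{m+\beta\cos(x+\theta):(m,\beta)\in D,\ \theta\in S^1\}.$$
This proves Theorem B. ∎

## 5. Proof of Theorem C

Put $e(u)=u(0)$ in the Neumann case and $e(u)=u'(0)$ in the Dirichlet case. If $M$ contains a constant function, it consists of constants (of the zero function, in the Dirichlet case), and there is nothing to prove. Assume it contains none.

**Step 1: the shape of functions in $M$.** Suppose (Z) applies to an entire solution $w$, and $w(t+t_k)\to w(t)$ in $C^1$ for every $t$, where $t_k\to+\infty$. Whenever $w(t)$ has simple zeros, $z(w(t))=\lim_{s\to\infty}z(w(s))$. So the zero number never drops, and $w(t)$ always has simple zeros.

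Solutions in $M$ are recurrent in $C^2$. In the Neumann case, apply this observation to $u_x$, which satisfies Dirichlet conditions. In the Dirichlet case, $u$ itself solves (4), because $f(t,0,0)=0$. The observation gives $u_x\ne0$ at both endpoints, and we can then apply it to $u_x$.

In both cases $u_x$ has simple zeros throughout $M$. Let $n$ be the number of *laps* (maximal intervals of monotonicity) of $u$. Let $\epsilon_0,\epsilon_1$ be the signs of $u_x$ inside the first and last lap. Since $M$ is compact and connected, $n,\epsilon_0,\epsilon_1$ are constant on $M$, and all laps have length at least some $a_0>0$.

**Step 2: proximality** (compare [SY1]). Let $(u,g),(v,g)\in M$ be distinct, and put $w=v-u$. In each time direction there is a sequence $t_k$ with $e(w(t_k))\to0$. Otherwise, after exchanging $u$ and $v$ if necessary, $e(v(t))\ge e(u(t))+c$ eventually, for some $c>0$. This is impossible, since by minimality $e(u(t))$ comes arbitrarily close to $\max_Me$.

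By Lemma 1, a nonzero limit $W$ of $w(t_k)$ would have simple zeros, so $e(W)\ne0$. Hence, along a subsequence, $u(t_k)$ and $v(t_k)$ have the same limit.

**Step 3: sliding.** For $0<a<a_0$ put
$$w^a(t,x)=v(t,x+a)-u(t,x),\qquad 0\le x\le\pi-a.$$
Since $f$ is independent of $x$, this function solves (4). We define a nonincreasing count $Z(w^a(t))$.

In the Dirichlet case, $w^a$ has signs $\epsilon_0$ and $\epsilon_1$ at the two ends. We take $Z=z$, which is nonincreasing by (Z).

In the Neumann case, $w^a_x$ has signs $\epsilon_0$ and $-\epsilon_1$ at the two ends. Extend $w^a(t)$ to $\mathbb R$ by its tangent lines there, and let $Z$ count the zeros of the extension. To check monotonicity, fix $t_0$. Choose interior points $x_1,x_2$ near the two ends, such that $w^a(t_0,x_i)\ne0$ and $w^a_x(t_0,\cdot)\ne0$ outside $(x_1,x_2)$. These conditions persist for $t$ near $t_0$. On each outer half-line the extension is strictly monotone and unbounded, so its number of zeros there is constant. On $[x_1,x_2]$ the number is nonincreasing by (Z).

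Now let $U$ be a function in $M$, and consider $U(x+a)-U(x)$. It can vanish only if $(x,x+a)$ contains a critical point $y$ of $U$. On $[y-a,y]$ it has nonzero derivative and opposite signs at the two ends. So it has exactly $n-1$ zeros, all simple. Its signs at $0$ and $\pi-a$ are $\epsilon_0$ and $\epsilon_1$, so in the Neumann case each tangent line adds one zero.

By Step 2, $w^a(t)$ converges in $C^1$ to functions of this kind along sequences tending to $+\infty$ and to $-\infty$. Monotonicity gives, for all $t$,
$$Z(w^a(t))=n-1\ \text{ (Dirichlet)},\qquad Z(w^a(t))=n+1\ \text{ (Neumann)}. \tag{9}$$

**Step 4: letting $a\to0$.** Fix a time at which $w$ has simple zeros, $j$ of them in $(0,\pi)$. Write $[\,\cdot\,]$ for the indicator of a condition. For small $a$,
$$Z(w^a)=j+[\epsilon_0w_x(0)<0]+[\epsilon_1w_x(\pi)>0]\qquad\text{(Dirichlet)},$$
$$Z(w^a)=j+[\epsilon_0w(0)>0]+[\epsilon_1w(\pi)>0]\qquad\text{(Neumann)}.$$
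Exchanging $u$ and $v$ replaces each indicator by its complement, and (9) still holds. Adding the two identities gives $j=n-2$ in the Dirichlet case and $j=n$ in the Neumann case.

Thus $z(w(t))$ never drops. By (Z), $w(t)$ always has simple zeros, so $e(u)\ne e(v)$. ∎

## 6. Proof of Theorem D

We construct periodic equations that have a $d$-dimensional unstable manifold, although all their entire solutions come very close together once per period. At those moments a small change of $h$ can steer all solutions at once.

Let $F$ be smooth and odd, with $F=0$ on $[0,1]$, $F\ge0$ on $[0,\infty)$, and $F(u)=u^3$ for $u\ge2$.

In case (N), let $Y=C[0,\pi]$. In case (D), let $Y$ be the space of continuous functions that vanish at the endpoints and are symmetric about $\pi/2$. Equation (3) preserves $Y$, and all solutions below take values in $Y$. The solution maps are smooth, and are injective by backward uniqueness.

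The eigenvalues of $-\Delta=-\partial_{xx}$ on $Y$ are $\lambda_j=(2j-1)^2$ in case (D) and $\lambda_j=(j-1)^2$ in case (N), for $j\ge1$. Write $y_j$ for the coefficients of $y$ in the orthonormal eigenbasis. In both cases $0<b\le1$ and $|b_j|\ge c\,2^{-j}$ for some $c>0$. In case (N) this follows from $b=\frac13\big(1+2\sum_{n\ge1}2^{-n}\cos nx\big)$.

### 6.1 Two tools

**Lemma 5.** *There are constants $C_r$ with the following property. For each $y$ that is constant or belongs to $Y$, there is a smooth function $k_y(t)$ supported in $[0,1]$, with $\|k_y\|_{C^r}\le C_r\|y\|$ for all $r$, such that solutions of $u_t=u_{xx}+k_y(t)b$ satisfy $u(1)=e^\Delta(u(0)+y)$.*

*Proof.* By the theorem of Fattorini and Russell [FR], there are $q_j\in L^2(0,\frac14)$ with
$$\int q_j(t)e^{-\lambda_it}\,dt=\delta_{ij},\qquad \|q_j\|_{L^2}\le Ce^{\lambda_j/4}.$$
(In case (N), apply it to $\lambda_j+1$.) Extend $q_j$ by zero. Take $0\le\chi\in C_c^\infty(0,\frac14)$ with integral one, and put $\chi_j=\int\chi(t)e^{-\lambda_jt}dt\ge e^{-\lambda_j/4}$. Define
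$$k_y(1-t)=\sum_j\frac{e^{-\lambda_j}y_j}{b_j\chi_j}\,(\chi*q_j)(t).$$
The $j$th term has $C^r$ norm $O(2^je^{-\lambda_j/2}\|y\|)$. Moreover $b_j\int_0^1k_y(1-t)e^{-\lambda_jt}dt=e^{-\lambda_j}y_j$, which is the required identity. ∎

Let $D$ now be the closed unit ball of $\mathbb R^d$. Suppose $0$ is a hyperbolic fixed point of $P:Y\to Y$ of index $d$, with unstable and stable spaces $E^u,E^s$. An *unstable disc* for $P$ is a map $P^m\circ\gamma^0$, where $m\ge0$ and $\gamma^0:D\to W^u_{\rm loc}(P)$ is a continuous injection. By increasing $m$ we can take $\gamma^0(D)$ arbitrarily close to $0$.

The next lemma is a version of the inclination lemma.

**Lemma 6.** *Let $P,G$ be $C^1$ maps fixing $0$, with $P$ as above. Suppose $DG(0)y\notin E^s$ for all nonzero $y\in E^u$. Then for large $K$, $0$ is a hyperbolic fixed point of $P_K=P^K\circ G$ of index $d$. Every unstable disc for $P$ is a uniform limit, as $K\to\infty$, of unstable discs for $P_K$.*

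*Proof.* Put $L=DP(0)$ and $J=DG(0)$, and let $\Pi$ be the projection onto $E^u$ along $E^s$. By hypothesis $\Pi J$ is invertible on $E^u$, so $Y=E^u\oplus\ker\Pi J$.

The operator $L^K\Pi J$ vanishes on the second summand, and its inverse on the first tends to zero. Its resolvent is therefore bounded on the unit circle, uniformly for large $K$. Since $\|L^KJ-L^K\Pi J\|\to0$, the operator $L^KJ$ is hyperbolic of index $d$, and its unstable space tends to $E^u$.

Use a norm adapted to $L$. A *$(\kappa,\rho)$-graph* is the graph of a $\kappa$-Lipschitz map, vanishing at $0$, from the $\rho$-ball of $E^u$ to $E^s$. There are $\eta,\kappa,r>0$, $c\in(0,1)$, $\mu>1$ and $K_0$ such that for $0<\rho\le r$:

- $G$ maps part of any $(\eta,\rho)$-graph homeomorphically onto a $(\kappa,c\rho)$-graph.
- For $K\ge K_0$, $P^K$ maps part of any $(\kappa,\rho)$-graph homeomorphically onto an $(\eta,\min(\mu^K\rho,r))$-graph. For fixed $\rho$, these graphs converge to $W^u_{\rm loc}(P)$ as $K\to\infty$, uniformly in the initial graph.

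The first statement is the Lipschitz inverse function theorem, applied to a small perturbation of $\Pi J|_{E^u}$. The second is the usual graph transform (see [R]), with $r$ small in terms of $\eta$ and $\kappa$.

For large $K$, $P_K$ thus maps part of any $(\eta,\rho)$-graph onto an $(\eta,\min(2\rho,r))$-graph. Also $W^u_{\rm loc}(P_K)$ contains an $(\eta,\rho)$-graph for some $\rho>0$, since its tangent space is close to $E^u$. So an iterate of $P_K$ maps part of $W^u_{\rm loc}(P_K)$ homeomorphically onto an $(\eta,r)$-graph $\Gamma_K$.

Let $P^m\circ\gamma^0$ be the given disc. The map $P^{K-m}\circ G$ takes part of $\Gamma_K$ homeomorphically onto an $(\eta,r)$-graph $\Gamma_K'$, and $\Gamma_K'\to W^u_{\rm loc}(P)$. Let $\gamma_K^0(\xi)$ be the point of $\Gamma'_K$ with the same $E^u$-coordinate as $\gamma^0(\xi)$. Then $P^m\circ\gamma^0_K$ are the required discs. ∎

The hypothesis of Lemma 6 always holds when $P$ is a period map and $G$ is a solution map of equations of the form (3). To see this, we use the following Floquet theory [CCH, CLM].

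*Consider $w_t=w_{xx}+c_0(t,x)w$, with $c_0$ smooth and time-periodic, under Dirichlet or Neumann conditions. The nonzero multipliers are real and simple, $\mu_1>\mu_2>\dots>0$. The $j$th eigenfunction has simple zeros and changes sign $j-1$ times. Nonzero elements of the span of the first $m$ eigenfunctions change sign at most $m-1$ times. Nonzero elements of the complementary spectral subspace change sign at least $m$ times.*

In case (N), take $m=d$. In case (D) the coefficient is symmetric, so the symmetric eigenfunctions are those of odd index, and we take $m=2d-1$. Then $E^u$ lies in the first subspace and $E^s$ in the second. The linear parabolic evolution $DG(0)$ is injective and does not increase the number of sign changes. Hence it maps no nonzero element of $E^u$ into $E^s$.

### 6.2 Stages

Fix $\delta_0>0$ with $(1+4C_0)\delta_0\le1$. Choose a smooth $4$-periodic $\alpha$ such that
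$$\alpha=0\ \text{ on }[-2,-1]\cup[0,1],\qquad 2\exp\int_{-1}^0\alpha<\delta_0,\qquad \lambda_d<\frac14\int_0^4\alpha<\lambda_{d+1}.$$
By comparison with an ordinary differential equation, there is $B$ such that, whenever $\|h\|\le1$, every solution of (3) satisfies $\|u\|\le B$ from one time unit after its start.

In this section a *stage of size $\delta\le\delta_0$* is a smooth $T$-periodic $h$, with $T\in4\mathbb N$ and $\|h\|\le1-4C_0\delta$, having two properties:

- There is a $T$-periodic solution $R$ with $R(0)=0$, and $0$ is a hyperbolic fixed point of index $d$ for the period map $P$.
- There is $s\in4\mathbb Z\cap[0,T)$ such that $h$ and $R$ vanish on $[s,s+1]$, and every entire solution satisfies $\|u(s)\|<\delta$.

The function $h=0$ is a stage of size $\delta_0$, with $T=4$, $R=0$ and $s=0$. Indeed, entire solutions satisfy $\|u(-1)\|\le2$ because of the cubic damping, and hence $\|u(0)\|<\delta_0$. The index is $d$ by the choice of the mean of $\alpha$.

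Fix a stage. Call the intervals $[\sigma,\sigma+1]$ with $\sigma\in s+T\mathbb Z$ *windows*. We use two operations.

**Kick by $y$**, where $\|y\|\le2\delta$. Add $k_y(\cdot-\sigma)$ to $h$ in one window. If $\|u(\sigma)\|\le\delta$, then $|u|\le(1+2C_0)\delta\le1$ throughout the window. The equation there is the forced heat equation, so
$$u(\sigma+1)=e^\Delta(u(\sigma)+y).$$

**Reset.** Let $\mathcal A$ be the set of values at time $s$ of entire solutions. It is compact and lies in the open $\delta$-ball. If $u_m$ is any solution on $[s-mT,s]$, parabolic compactness shows that the sequence $u_m(s)$ is precompact, with all limit points in $\mathcal A$.

So after waiting enough periods, all solutions have norm less than $\delta$ at the start of a window. Kick by the constant $2\delta$. From the end of that window on, every solution lies above every entire solution of the stage.

Now wait $m$ further periods. As $m\to\infty$, any limit point of the resulting states at the start of a window belongs to $\mathcal A$ and lies above all of $\mathcal A$. There is only one such function; call it $A$. Thus, using one kick and enough time, we can bring *all* solutions as close as we wish to $A\in\mathcal A$ at the start of a window.

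**Lemma 7.** *Given a stage of size $\delta$, an unstable disc $\gamma$, a point $\xi\in D$ and $\varepsilon>0$, there are $\tau\in T\mathbb N$ and $\rho>0$ with the following property. For every $\delta'\in(0,\delta/2]$ there is a stage $h'$ of size $\delta'$, with period $T'\in T\mathbb N$ and an unstable disc $\gamma'$, such that:*

1. *$\|h'-h\|_{C^r}\le2C_r\delta$ for all $r$, and $\sup_D\|\gamma'-\gamma\|\le\varepsilon$.*
2. *For any forcing $\tilde h$ with $\|\tilde h\|\le1$ and $\|\tilde h-h'\|\le\rho$, every entire solution satisfies $\|u(\tau)-\gamma(\xi)\|\le2\varepsilon$.*

*Proof.* Let $v$ be the entire solution with $v(0)=\gamma(\xi)$, and put $p=v(s-T)\in\mathcal A$. Starting at time $0$, reset, and then kick by $p-A$ in a window $[\sigma,\sigma+1]$. If the reset is accurate enough, all solutions are within $\varepsilon$ of $\gamma(\xi)$ at time $\tau=\sigma+T-s$.

We make no further change on $[0,\tau]$. Continuous dependence on the forcing is uniform for solutions bounded by $B$. It provides a $\rho$, independent of $\delta'$, for which assertion 2 holds.

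Let $R'$ be the solution of the modified equation with $R'(0)=0$. After time $\tau$, reset again, and then kick by $-R'(\sigma')$ in a window $[\sigma',\sigma'+1]$. Then $R'(\sigma'+1)=0=R(\sigma'+1)$, so $R'=R$ from that time on. Every other solution satisfies
$$\|u(\sigma'+1)\|\le\|u(\sigma')-R'(\sigma')\|.$$
If the second reset is accurate enough, all solutions therefore have norm less than $\delta'$ at time $s'=\sigma'+T$.

Choose $S\in T\mathbb N$ with $S>s'+1$, and let $G$ be the modified evolution over $[0,S]$. Then $G(0)=0$. Append $K$ unmodified periods, and extend the forcing with period $T'=S+KT$. This defines $h'$, whose period map is $P^K\circ G$.

For large $K$, Lemma 6 gives hyperbolicity with index $d$, and the disc $\gamma'$. The interval $[s',s'+1]$ is the new window. The kicks lie in distinct windows and have size at most $2\delta$. This gives the bound on $h'-h$, and also $\|h'\|\le1-2C_0\delta\le1-4C_0\delta'$. ∎

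### 6.3 The limit

Choose a sequence $\xi_n\in D$ with every tail dense. Start from $h_0=0$ and any unstable disc $\gamma_0$.

Suppose stage $n$ has been constructed. Since $\gamma_n$ is injective, we can choose $\varepsilon_n>0$, at most half the preceding one, such that
$$\|\gamma_n(\xi)-\gamma_n(\xi')\|\ge5\varepsilon_n\quad\text{whenever }|\xi-\xi'|\ge2^{-n}.$$
Apply Lemma 7 with $\xi_n$ and $\varepsilon_n$, obtaining $\tau_n$ and $\rho_n$. Take $\delta_{n+1}\le\min(\delta_n/2,\ \rho_n/(4C_0))$.

Then $h_n\to h$ uniformly with all derivatives, $\|h\|\le1$, and $\|h-h_{n+1}\|\le\rho_n$. Also $\gamma_n\to\gamma$ with $\sup_D\|\gamma-\gamma_n\|\le2\varepsilon_n$, so $\gamma$ is continuous and injective. Every entire solution in $Y$ of the limit equation satisfies
$$\|u(\tau_n)-\gamma(\xi_n)\|\le4\varepsilon_n. \tag{10}$$
Let $f$ be the limit nonlinearity. Since $\tau_n$ is a common period of $\alpha$ and $h_n$, we have $f\cdot\tau_n\to f$.

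All forward orbits are precompact, so $Y\times H$ contains a minimal set $M$. By smoothing, $M$ is also a minimal set in $X\times H$. It contains a point over $f$. By (10), the orbit closure of this point contains $\gamma(D)\times\{f\}$. So the fibre of $M$ over $f$ contains a $d$-ball.

Finally, (10) shows that any two points of this fibre are proximal. An almost periodic base flow has no distinct proximal points. A conjugacy into an almost periodically forced flow on $\mathbb R^{d-1}$ would therefore map the $d$-ball injectively into a single fibre $\mathbb R^{d-1}$. This contradicts invariance of domain. ∎
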